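# A short proof of the multiparameter Bernoulli factory theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paes Leme and Schneider proved that $n$ coins of unknown biases $p\in[0,1]^n$ can simulate a coin of bias $f(p)$ if and only if $f$ is continuous and both $f$ and $1-f$ are polynomially bounded. We give a short, self-contained proof whose only tail estimate is Chebyshev's inequality. It needs no compactness, no large deviation bounds and no analysis of how the faces of the cube meet. The same proof gives the theorem on every subset of the cube.

## 1. Introduction

### Definitions and statement

We are given $n$ coins with unknown biases $p=(p_1,\dots,p_n)$. As in [7], a *factory* is a possibly infinite binary decision tree. Each internal node flips an input coin or an auxiliary coin of known bias in $(0,1)$, and each leaf outputs $0$ or $1$. All flips are independent. We describe factories as procedures; the tree of a procedure consists of its possible histories.

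Let $K\subseteq[0,1]^n$. A factory *implements* $f:K\to[0,1]$ if, for every $p\in K$, it stops almost surely and outputs $1$ with probability $f(p)$.

The cube is the disjoint union of $3^n$ *open faces*, one for each partition $\{1,\dots,n\}=A\sqcup S\sqcup B$:
$$
F=\{p:\ p_i=0\text{ for }i\in A,\quad 0<p_i<1\text{ for }i\in S,\quad p_i=1\text{ for }i\in B\}.
$$
To this face we attach the polynomial
$$
w_F(p)=\prod_{i\in S\cup B}p_i\ \prod_{i\in S\cup A}(1-p_i),
$$
which is positive on $F$. A function $f:K\to[0,1]$ is *polynomially bounded* if there are $c>0$ and an integer $m\ge0$ such that, for every open face $F$,
$$
f\text{ is positive somewhere on }K\cap F\quad\Longrightarrow\quad f\ge c\,w_F^m\text{ on all of }K. \tag{1}
$$
We may always decrease $c$ and increase $m$.

**Theorem 1.** *Let $K$ be any subset of $[0,1]^n$. A function $f:K\to[0,1]$ is implementable if and only if it is continuous and both $f$ and $1-f$ are polynomially bounded.*

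### Previous results

Keane and O'Brien [3] proved the characterization for one coin; see also Wästlund [8] and Nacu and Peres [5]. Morina [4] extended it to the open simplex. Recent work of Taylor [6] gives running-time bounds on products of closed simplices, for functions bounded away from $0$ and $1$.

The strongest previous characterization that allows boundary points is due to Paes Leme and Schneider [7]. Their main theorem is Theorem 1 for $K=[0,1]^n$, and they extend it to compact $K$ (Theorems 3.2 and 5.2 of the arXiv version). Theirs is the only earlier proof of either statement that I know.

Following [3], they reduce sufficiency to finding one implementable $g$ such that $g$ and $1-g$ are at most suitable constant multiples of $f$ and $1-f$. They take
$$
g(p)=\mathbb P_p[f(\bar X_t)\ge1/2],
$$
where $\bar X_t$ is the vector of frequencies in $t$ flips of each coin. The difficulty is to make a single $t$ work for all $p$, especially near the zeros of $f$.

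Their argument uses a finite cover by balls. Around points where $f>0$, it applies Hoeffding's inequality. Around zeros of $f$, it splits the error event according to which coordinates deviate, distinguishes cases by the behaviour of $f$ on the corresponding adjacent face, and applies the relative-entropy Chernoff bound. Compact domains need a second pass through the argument, with a conditioned and projected estimator.

### What is new

The contribution is a different construction of $g$, given in Lemma 2, which makes all of these steps unnecessary.

Polynomial boundedness directly supplies a coin whose bias is at most $f(p)$ and is positive whenever $f(p)$ is. We run a crude sequential test, but accept the answer "$1$" only if an independent flip of this coin confirms it. We treat the answer "$0$" symmetrically. By independence, the probability of a wrong "$1$" then carries a factor that is at most $f(p)$. This is the bound that previously required large deviations. A failed confirmation only delays the answer, and almost sure stopping can be checked one point at a time.

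The construction uses no property of $K$. The resulting extension from compact domains to arbitrary ones appears to be new.

The other ingredients are known. The leaf argument in §2.1 is that of [7], and the semicontinuity argument there is standard. The iteration in §2.3 is Keane and O'Brien's. Sequential tests with summable error probabilities are classical; see [2] for the general testing problem. Dale, Jennings and Rudolph [1] race a minorant of $f$ against a minorant of $1-f$ in a one-parameter quantum setting. Their two minorants must sum to more than $1/2$, which takes a delicate construction, whereas ours may be arbitrarily small. None of these results is assumed below.

## 2. Proof of Theorem 1

For a function $h:K\to[0,1]$, write $h_1=h$ and $h_0=1-h$. Call $f$ *admissible* if it is continuous and both $f_0$ and $f_1$ are polynomially bounded.

### 2.1. Implementable functions are admissible

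Suppose a factory implements $f$. The probability of reaching a given leaf has the form
$$
M(p)=c\prod_i p_i^{u_i}(1-p_i)^{v_i},
$$
with $c>0$ and integers $u_i,v_i\ge0$. On $K$, the function $f_j$ is the sum of these polynomials over the leaves labelled $j$. A sum of nonnegative continuous functions is lower semicontinuous. Thus both $f$ and $1-f$ are lower semicontinuous, so $f$ is continuous.

Suppose $f_j(q)>0$, where $q\in K\cap F$ and $F$ corresponds to $(A,S,B)$. Then some leaf labelled $j$ has $M(q)>0$. This forces $u_i=0$ for $i\in A$ and $v_i=0$ for $i\in B$. Hence $f_j\ge M\ge c\,w_F^m$ on $K$, where $m$ is the largest exponent in $M$. Taking the smallest $c$ and the largest $m$ over the finitely many faces gives (1).

### 2.2. Simulation within a factor of three

**Lemma 2.** *If $f$ is admissible, there is an implementable $g:K\to[0,1]$ such that $g_j\le3f_j$ for $j=0,1$.*

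*Proof.* **The confirming coins.** For $j\in\{0,1\}$, take $c<1$ and $m$ as in (1) for $f_j$, and put
$$
a_j=3^{-n}\sum_F c\,w_F^m,
$$
where the sum is over the faces $F$ such that $f_j$ is positive somewhere on $K\cap F$. By (1), and because $w_F>0$ on $F$, every $p\in K$ satisfies
$$
a_j(p)\le f_j(p),\qquad\text{and}\qquad a_j(p)>0\ \text{ if }\ f_j(p)>0. \tag{2}
$$

We can flip a coin of bias $a_j(p)$ as follows. Choose one of the $3^n$ faces uniformly at random. If it does not occur in the sum, return $0$. Otherwise its term $c\,w_F^m$ is a product of factors $c$, $p_i$ and $1-p_i$. Make one flip for each factor, inverting the result for a factor $1-p_i$, and return $1$ exactly when all the results are $1$.

**The factory.** Let
$$
L_j=\{p\in K: f_j(p)\le1/3\}.
$$
Distances below are Euclidean, with $\operatorname{dist}(x,\emptyset)=\infty$. For $k=1,2,\dots$, perform the following round with fresh flips.

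> **Round $k$.** Let $j=k\bmod2$. Flip each input coin $nk^4$ times, and let $X_k$ be the vector of observed frequencies. Then flip an $a_j(p)$-coin. If $\operatorname{dist}(X_k,L_j)>1/k$ and this coin shows $1$, stop and output $j$.

By independence, if round $k$ is reached, it stops with probability
$$
s_k(p)=a_j(p)\cdot\mathbb P_p\big[\operatorname{dist}(X_k,L_j)>1/k\big],\qquad j=k\bmod 2. \tag{3}
$$
Since $\mathbb E_p\|X_k-p\|^2=\sum_i p_i(1-p_i)/(nk^4)\le1/(4k^4)$, Chebyshev's inequality gives
$$
\mathbb P_p\big[\|X_k-p\|>1/k\big]\le\frac1{4k^2}. \tag{4}
$$

**It stops almost surely.** Fix $p\in K$ and choose $j$ with $f_j(p)\ge1/2$. Then $a_j(p)>0$ by (2), and $\operatorname{dist}(p,L_j)>0$ because $f$ is continuous at $p$. So $\operatorname{dist}(p,L_j)>2/k$ for all large $k$. For such $k$, the event $\|X_k-p\|\le1/k$ implies $\operatorname{dist}(X_k,L_j)>1/k$. By (3) and (4),
$$
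s_k(p)\ge\tfrac34\,a_j(p)\qquad\text{for all large }k\equiv j\pmod 2.
$$
The probability $\prod_k(1-s_k(p))$ of never stopping is therefore $0$. Let $g$ be the function that this factory implements.

**The bound.** Fix $p\in K$ and $j\in\{0,1\}$. If $p\notin L_j$, then $g_j(p)\le1<3f_j(p)$. If $p\in L_j$, then $\operatorname{dist}(X_k,L_j)\le\|X_k-p\|$, so (2), (3) and (4) give
$$
g_j(p)\ \le\sum_{k\equiv j\ (\mathrm{mod}\ 2)}s_k(p)\ \le\ a_j(p)\sum_{k\ge1}\frac1{4k^2}\ \le\ f_j(p). \tag{5}
$$
This proves the lemma. ∎

### 2.3. Admissible functions are implementable

Let $f$ be admissible, take $g$ from Lemma 2, and define $\tilde f$ by
$$
f=\tfrac14\,g+\tfrac34\,\tilde f.
$$
Then $\tilde f_j=(4f_j-g_j)/3$ for $j=0,1$, so
$$
\tfrac13 f_j\le\tilde f_j\le\tfrac43 f_j.
$$
Hence $\tilde f$ takes values in $[0,1]$. Each $\tilde f_j$ has the same zeros as $f_j$, and satisfies (1) with $c/3$ in place of $c$. Also $g$ is continuous by §2.1, so $\tilde f$ is continuous. Thus $\tilde f$ is admissible.

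We can therefore repeat this step. Starting from $f^{(0)}=f$, we obtain admissible functions $f^{(r)}$ and implementable functions $g^{(r)}$ with $f^{(r)}=\frac14g^{(r)}+\frac34f^{(r+1)}$. After $N$ steps,
$$
f=\sum_{r=0}^{N-1}\tfrac14\left(\tfrac34\right)^r g^{(r)}+\left(\tfrac34\right)^N f^{(N)}.
$$
The last term tends to $0$, since $0\le f^{(N)}\le1$.

To implement $f$, flip an auxiliary coin of bias $1/4$ until it shows $1$. If it showed $r$ zeros first, run the factory for $g^{(r)}$. For every $p\in K$, this procedure stops almost surely and outputs $1$ with probability
$$
\sum_{r\ge0}\tfrac14\left(\tfrac34\right)^r g^{(r)}(p)=f(p).
$$
This completes the proof of Theorem 1. ∎

## 3. A complement: finite factories on the full cube

On the full cube, the construction in [7] has a further property that is not part of the theorem's statement: each $g^{(r)}$ is implemented by a finite tree. A bound on the number of input flips can then be drawn before any input coin is flipped. This property also follows from our construction, by truncation.

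**Proposition 3.** *If $K=[0,1]^n$, the function $g$ in Lemma 2 can be chosen to have a finite factory. Consequently, every implementable function on the cube is implemented by a geometric mixture of finite factories.*

*Proof.* Choose $c$ and $m\ge1$ so that (1) holds for both $f_0$ and $f_1$. Define a fallback rule as follows. Flip each coin $2m$ times. Let $v_i=1$ if coin $i$ showed $1$ at least $m$ times, and $v_i=0$ otherwise. Output $1$ if $f(v)\ge1/2$, and $0$ otherwise.

The vertex $\{v\}$ is an open face. If an outcome of these flips leads to output $j$, then $f_j(v)>0$, and each coin $i$ showed $v_i$ at least $m$ times. That outcome therefore has probability at most $w_{\{v\}}(p)^m\le f_j(p)/c$. There are $4^{mn}$ outcomes, so the fallback outputs $j$ with probability at most $Cf_j(p)$, where $C=4^{mn}/c$.

The probability that the factory of Lemma 2 has not stopped after $N$ rounds is the polynomial $R_N=\prod_{k\le N}(1-s_k)$. These polynomials decrease pointwise to $0$ on the cube. By Dini's theorem, there is an $N$ with $R_N\le1/C$ everywhere.

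Run $N$ rounds, and use the fallback if none of them stops. Each round uses a bounded number of flips, so this is a finite factory. For $p\in L_j$, it follows from (5) that it outputs $j$ with probability at most
$$
f_j(p)+R_N(p)\,Cf_j(p)\le2f_j(p).
$$
For $p\notin L_j$, the bound $3f_j(p)$ is trivial as before. The last assertion follows from §2.3. ∎
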